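# Conformal dimension one without polynomial activity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit space of a contracting group generated by an automaton of polynomial activity has conformal dimension at most one. We show that the converse is false. In every degree $d\ge 3$ we give a hyperbolic crochet map whose iterated monodromy group has exponential activity in every basis of every iterate. We also construct an expanding covering of a locally connected continuum that has conformal dimension one and contains uncountably many disjoint non-degenerate subcontinua. Thus, beyond rational maps, conformal dimension one does not even force the existence of countable cuts.

## 1. Introduction

Activity is a basic measure of the complexity of an automaton. If a group $G$ acts self-similarly on the tree $X^*$ of finite words, the *activity* of $g\in G$ counts its non-trivial sections:
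$$\alpha_g(n):=\#\{v\in X^n : g|_v\neq 1\}.$$
For a finite-state element, this function either is bounded by a polynomial or grows exponentially [Sid00]. The action has *polynomial activity* if every element is of the first kind, and *exponential activity* otherwise.

An expanding covering $f:J\to J$, such as a hyperbolic post-critically finite rational map on its Julia set, is encoded by its iterated monodromy group $\mathrm{IMG}(f)$. To write this group as an automaton one chooses a *basis*, and the activity depends on the choice. The Ahlfors-regular conformal dimension of $J$ involves no such choice. Nekrashevych, Pilgrim and Thurston related the two (see [NPT] and [MNZ23, Theorem 6.1]):
$$\mathrm{IMG}(f)\text{ has polynomial activity in some basis}\ \Longrightarrow\ \operatorname{ARCdim}J\le 1. \tag{1.1}$$

There is good reason to expect a converse. A post-critically finite rational map is a *crochet map* if its post-critical set lies in a connected invariant graph of entropy zero [DHS22]. Park proved that, in the hyperbolic case, these are exactly the maps with $\operatorname{ARCdim}J=1$ [Par22]. The edges of such a graph grow polynomially under iteration, as the activity is hoped to do.

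In this paper we disprove the converse of (1.1) for rational maps (see §1.1 and §1.2). We then show that for general expanding coverings it fails for a purely topological reason (see §1.3).

### 1.1. Crochet maps with exponential activity

Our first result gives counterexamples that persist under iteration.

**Theorem 1.1.** *For every $d\ge3$ there is a hyperbolic crochet map $f_d$ of degree $d$ such that, for every $n\ge1$, the group $\mathrm{IMG}(f_d^n)$ has exponential activity in every basis. One may take*
$$f_3(z)=\frac{8z^3}{9z-6}-2 .$$

By Park's theorem, the Julia set of $f_d$ has conformal dimension one. The examples come from the following obstruction.

**Theorem 1.2.** *Let $f$ be a hyperbolic post-critically finite rational map. Consider the following conditions.*

1. *For some $n\geq 1$, the group $\mathrm{IMG}(f^n)$ has polynomial activity in some basis.*
2. *Some periodic point lies on the boundaries of two distinct Fatou components.*

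*Then (1) implies (2). If $f$ has three post-critical points, then (2) implies (1), and the activity can be made at most linear.*

### 1.2. Dependence on the iterate

Conformal dimension and the crochet property are unchanged when $f$ is replaced by an iterate. The existence of a basis of polynomial activity is more sensitive.

**Theorem 1.3.** *Let*
$$g(z)=\frac{2}{3\sqrt3\,z(1-z^2)} .$$
*Then $\mathrm{IMG}(g)$ has exponential activity in every basis, while $\mathrm{IMG}(g^2)$ has bounded activity in some basis.*

### 1.3. Expanding coverings vs rational maps

The Julia set of a crochet map is cut into small pieces by countable sets. One might hope that this much survives for all expanding coverings of conformal dimension one. It does not.

**Theorem 1.4.** *There is an expanding covering $f:J\to J$ of a locally connected continuum such that*

1. $\operatorname{ARCdim}J=1$, *and*
2. *$J$ contains uncountably many pairwise disjoint non-degenerate continua.*

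*In particular, $\mathrm{IMG}(f^n)$ has exponential activity in every basis, for every $n\geq1$.*

**Remark 1.5.**

- By (2), no countable subset of $J$ has totally disconnected complement. So $J$ has no basis of open sets with countable boundaries.
- Park's theorem, and the theorem of Carrasco and Mackay on hyperbolic groups without 2-torsion [CM22], describe conformal dimension one by finite hierarchies of elementary cuts. Theorem 1.4 shows that no description by countably many cut points is possible for expanding coverings in general.
- The example is the limit of a recurrent expanding virtual endomorphism of a graph. This is the class that Pilgrim and Thurston use to study hyperbolic rational maps [PT21].

### 1.4. Techniques in the proofs

A basis determines a self-similar tile. If the activity is polynomial, the boundary of the tile is countable, so it has an isolated point. This point gives a chain of periodic internal rays. Paths joining two points of the tile are preserved by lifting, and their lifts shrink. It follows that all such paths have intersection number zero with the chain. The chain therefore cannot separate the Julia set (see §2). Theorems 1.1–1.3 are applications of this fact (see §3).

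For Theorem 1.4 we store an integer $p$ in a loop $a^pb$ of a rose. Lifting to a finite cover can increase $p$, or halve it when it is even. Two such counters compare the gaps between the marked letters of an address. A loop survives only if the gaps grow rapidly with the depth. There are uncountably many such addresses, but they have entropy zero (see §4).

### 1.5. Notes and discussion

We recall the equivalence of the crochet property and polynomial activity being proposed in lectures of Hlushchanka on [DHS22], but we know of no printed formulation. Post-critically finite polynomials have bounded activity [Nek05]. The use of invariant trees to bound activity, which we need in §3.3, is developed in [Hlu17]. In the other direction, (1.1) rules out polynomial activity whenever the conformal dimension exceeds one, for example for Sierpiński carpets [MNZ23]. A general formula for the conformal dimension in terms of Schreier graphs is given in [Nek26].

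The relation between activity and the boundary of the tile is due to Bondarenko and Nekrashevych in the bounded case [BN03], and is treated in general in [Nek23, §5]. It rests on the dichotomy for directed graphs with or without intersecting cycles (see [Sid00] and [LP22, §2]).

Up to Möbius changes of source and target, the coverings in Theorem 1.1 are those in Pilgrim's examples of Fatou components that touch themselves [Pil96]. Counter machines were simulated in self-similar groups by Bartholdi and Mitrofanov [BM20]. Lowering an energy by making some edges very long, as we do in §4.5, is a device also used in [Par22].

### 1.6. Open questions

The following questions are not settled here.

**Question 1.6.** Which crochet maps with at least four post-critical points have a basis of polynomial activity? Is there a quadratic crochet map with no such basis?

**Question 1.7.** For a recurrent expanding virtual endomorphism of a graph, does $\overline E^1=1$ imply $\operatorname{ARCdim}J=1$? Here $\overline E^1$ is the asymptotic $1$-energy. This is a case of [PT21, Conjecture 1.1].

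## 2. Tiles and internal rays

Throughout this section, $f$ is a hyperbolic post-critically finite rational map of degree $d$, with Julia set $J$ and post-critical set $P$. We assume $|P|\ge3$ and put $M=\widehat{\mathbb C}\setminus P$.

Internal rays include their two endpoints, and are oriented from the center of the Fatou component to the landing point. A *ray chain* is a finite rational combination $Z=\sum c_RR$ of internal rays whose coefficients sum to zero at each landing point. Thus $\partial Z$ is a combination of centers. We write $f_*Z=\sum c_Rf(R)$.

We will prove the following.

**Theorem 2.1.** *Suppose that $\mathrm{IMG}(f)$ has polynomial activity in some basis. Then there is a non-zero ray chain $Z$, all of whose rays land at one periodic point, such that $\partial$ is injective on the span of $\{f^i_*Z: i\ge0\}$.*

### 2.1. Expansion and rays

We use the following standard facts (see [Mil06, §§18–19]). The set $J$ is connected and locally connected. Each Fatou component has a Böttcher parametrization, which extends continuously to the closed disk, and the diameters of the components tend to zero. The map $f$ sends each internal ray homeomorphically onto an internal ray.

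Let $K$ be the complement of the open Böttcher disks of radius $1/2$ about the points of $P$. Then $f^{-1}(K)\subset K$ and $\bigcap_n f^{-n}(K)=J$. On $f^{-1}(K)$, the map $f$ expands the hyperbolic metric of $M$ by a factor of at least some $\lambda>1$.

Let $C$ be the countable set of all centers. Sliding points along internal rays gives a retraction
$$\rho:\widehat{\mathbb C}\setminus C\longrightarrow J .$$
By the facts above, $\rho$ is continuous and is homotopic in $M$ to the inclusion.

Only finitely many internal rays land at a periodic point $p\in J$, and all of them are periodic. Indeed, pass to an iterate that fixes $p$ and every periodic component. This iterate is injective near $p$, hence on the set of rays landing at $p$. In a fixed component, the angles of these rays form a compact set on which an expanding map is injective, so they form a finite set of periodic angles. Any other ray landing at $p$ would eventually map to one of these, contrary to injectivity.

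### 2.2. The tile of a basis

Paths are concatenated from left to right. A *basis* is a family $(\ell_x)_{x\in X}$ of paths in $M$ from a base point to its $d$ preimages. For a path $\gamma$ starting at the base point, let $\gamma_x$ be its $f$-lift starting at the end of $\ell_x$. If $\gamma$ is a loop representing $g\in G=\mathrm{IMG}(f)$, then $\gamma_x$ ends at the end of some $\ell_y$, and
$$x^g=y,\qquad g|_x=[\ell_x\gamma_x\ell_y^{-1}].$$
Sections at longer words are defined by $g|_{xv}=(g|_x)|_v$.

Let $q:\widehat M\to M$ be the regular covering with deck group $G$. A loop that is trivial in $G$ has closed lifts and trivial sections. So $\gamma\mapsto\ell_x\gamma_x$ defines a map $F_x:\widehat M\to\widehat M$, and
$$f\circ q\circ F_x=q,\qquad F_x\circ g=g|_x\circ F_{x^g}. \tag{2.1}$$
For each $\zeta$, the points $qF_x(\zeta)$ are the $d$ distinct preimages of $q(\zeta)$.

The maps $F_x$ are $\lambda^{-1}$-contractions of the connected proper length space $q^{-1}(K)$. Their attractor is the *tile*
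$$T=\bigcup_{x\in X}F_x(T).$$
It is compact and lies in the closed invariant set $q^{-1}(J)$. Since $q(T)$ is closed and backward invariant, $q(T)=J$.

Let $B\subset J$ be the set of points with more than one lift in $T$. For $\xi\in J\setminus B$, let $s(\xi)$ be its unique lift in $T$.

**Lemma 2.2.** *Suppose that the activity is polynomial. Then:*

1. *$B$ is compact, $f(B)\subset B$, and every point of $B$ is eventually periodic;*
2. *$s$ is continuous and has dense image in $T$;*
3. *$B$ has an isolated point.*

*Proof.* (1) The set $N=\{g\ne1: T\cap gT\neq\emptyset\}$ is finite, so $B=\bigcup_{g\in N}q(T\cap gT)$ is compact.

Suppose that $\zeta,g\zeta\in T$ with $g\in N$. Write $\zeta=F_y(\zeta_1)$ and $g\zeta=F_{x_1}(\zeta_1')$ with $\zeta_1,\zeta_1'\in T$. Both points lie over $f(q(\zeta))$, so $\zeta_1'=g_1\zeta_1$ for some $g_1\in G$. By (2.1),
$$gF_y(\zeta_1)=g_1|_{x_1}F_{x_1^{g_1}}(\zeta_1).$$
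Projecting to $M$ gives $x_1^{g_1}=y$. Deck transformations act freely, so $g=g_1|_{x_1}$. In particular $g_1\in N$, and $f(B)\subset B$.

Repeating this step gives $g_n\in N$ and $x_n\in X$ with
$$g_n|_{x_n}=g_{n-1},\qquad \{g\zeta\}=\bigcap_nF_{x_1}\circ\dots\circ F_{x_n}(T).$$
Consider the directed graph on $N$ with an edge labeled $x$ from $h$ to $h|_x$ whenever both lie in $N$. A vertex on two distinct simple cycles would have exponential activity. Hence every strongly connected component that contains an edge is a single cycle. The backward path above eventually stays in one such component, so $(x_n)$ is eventually periodic. By (2.1), so is $q(g\zeta)$.

(2) The map $s$ is continuous because its graph is closed and $T$ is compact. By (1), $B$ is countable, and $J\setminus B$ is non-empty and backward invariant. So every $F_x$ maps $s(J\setminus B)$ into itself, and the closure of this set contains the attractor.

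(3) A non-empty countable compact set has an isolated point, so it suffices to show $B\neq\emptyset$. Otherwise $s$ is a continuous section of $q$ over $J$. Every loop in $M$ based in $J$ can be moved off $C$, and then into $J$ by $\rho$. So every loop lifts to a loop, and $G$ is trivial. This is impossible, as $G$ is transitive on $X$. $\square$

Call a rectifiable path in $K$ *inner* if it has a lift to $\widehat M$ with both endpoints in $T$. Inner paths have two properties.

- Any two points of $J$ are joined by an inner path, because $q(T)=J$ and $q^{-1}(K)$ is connected.
- Every $f$-lift of an inner path is inner, because $F_x(T)\subset T$.

### 2.3. Intersection numbers

Let $Z$ be a ray chain. Let $\gamma$ be a path that avoids the centers of the rays of $Z$ and has its endpoints off these rays. The algebraic intersection number $Z\cdot\gamma$ is then defined. It is invariant under homotopies that fix the endpoints and avoid those centers. If $\partial Z=0$, then $Z$ is a cycle in the sphere, and $Z\cdot\gamma$ depends only on the endpoints of $\gamma$.

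Suppose that $f^n$ maps the centers of the rays of $Z$ into $P$. Let $\gamma$ be a path in $M$ with endpoints off the images of these rays. Then
$$(f^n_*Z)\cdot\gamma=\sum_{\tilde\gamma}Z\cdot\tilde\gamma, \tag{2.2}$$
where $\tilde\gamma$ runs over the $f^n$-lifts of $\gamma$. To see this, put $\gamma$ in general position. Since $f^n$ is injective on each ray $R$, every crossing of $\gamma$ with $f^n(R)$ corresponds to exactly one crossing of a lift with $R$, and the signs agree.

*Proof of Theorem 2.1.* Let $z$ be an isolated point of $B$, and choose $m$ so that $p=f^m(z)$ is periodic. The map $f^m$ is a local homeomorphism at $z$. Hence finitely many rays $R_1,\dots,R_r$ land at $z$, and their images under $f^m$ are distinct. For now we allow $r=0$.

*Step 1: a chain at $z$.* By the Schoenflies theorem, there is a topological chart at $z$ in which these rays are radii. In this chart choose round disks $V\subset V'\subset M$ about $z$ such that
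$$V'\cap B=\{z\},\qquad \rho(V\setminus C)\subset V',$$
and such that $V'$ contains none of the centers of the $R_j$. We call the components of $V\setminus(\{z\}\cup\bigcup_jR_j)$ *sectors*.

Fix a component $\widehat V$ of $q^{-1}(V')$ containing a point of $T$ over $z$. For $\xi\in (J\cap V')\setminus\{z\}$, put $c(\xi)=1$ if $s(\xi)\in\widehat V$, and $c(\xi)=0$ otherwise. By Lemma 2.2(2), $c$ is locally constant. Since $z$ has at least two lifts in $T$, the same statement shows that $c$ takes both values in every neighborhood of $z$.

Two Julia points of one sector can be joined within the sector by a path avoiding $C$. Its image under $\rho$ lies in $J\cap V'$ and misses $z$. So $c$ is constant on the Julia points of each sector. Give the value $0$ to any sector that misses $J$. Then $c$ is a non-constant function of the sectors, and in particular $r\geq2$.

Let $Z_0$ be the ray chain in which $R_j$ has as coefficient the jump of $c$ across $R_j$. Then $Z_0\neq0$. With the appropriate choice of sign,
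$$Z_0\cdot\delta=c(\eta)-c(\xi)$$
for every path $\delta$ in $V$ from $\xi$ to $\eta$, where $\xi,\eta\in J\setminus\{z\}$. If $\delta$ is inner, it has a lift from $s(\xi)$ to $s(\eta)$. This lift lies in one component of $q^{-1}(V')$, so
$$Z_0\cdot\delta=0. \tag{2.3}$$

*Step 2: all inner paths.* Put $Z=f^m_*Z_0\neq0$. Let $\Sigma$ be the union of all rays landing on the orbit of $p$, and let $k$ be a common period of these rays. Let $\gamma$ be an inner path with endpoints off $\Sigma$.

Fix $i\ge0$ and take $n=m+i+lk$ with $l$ large, so that $f^n_*Z_0=f^i_*Z$. The $f^n$-lifts of $\gamma$ are inner, lie in $f^{-n}(K)$, and have endpoints in $J\setminus\{z\}$. Their lengths tend uniformly to zero as $l\to\infty$. The sets $R_j\cap f^{-n}(K)$ shrink to $z$. So for large $l$, every lift that meets some $R_j$ lies in $V$. By (2.2) and (2.3),
$$(f^i_*Z)\cdot\gamma=0. \tag{2.4}$$

*Step 3: injectivity.* Suppose that $Y\neq0$ lies in the span of the $f^i_*Z$ and that $\partial Y=0$. Let $R$ be a ray with non-zero coefficient in $Y$. Choose two rays of the same Fatou component, one on each side of $R$, so close to $R$ that the closed sector between them contains no other ray of $\Sigma$. Their landing points $\xi,\eta$ are not in $\Sigma$.

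Go from $\xi$ along the first ray, cross $R$ along an equipotential, and follow the second ray to $\eta$. This path has non-zero intersection number with $Y$. Since $\partial Y=0$, so does an inner path from $\xi$ to $\eta$. This contradicts (2.4). $\square$

## 3. Rational maps with exponential activity

In this section we prove Theorems 1.1, 1.2 and 1.3. We keep the notation of §2.

### 3.1. Touching Fatou components

*Proof of Theorem 1.2.* Assume (1). If $|P|=2$, then $f$ is conjugate to $z^{\pm d}$, and (2) holds. Otherwise apply Theorem 2.1 to $f^n$. The resulting chain has $\partial Z\ne0$ and coefficients summing to zero. So its rays do not all have the same center, which proves (2).

Now assume (2) and $|P|=3$. Two periodic rays with distinct centers land together. Their union is an arc $\beta$ joining two points of $P$, and some iterate $F$ of $f$ maps each of the two rays onto itself. Let $a$ be the third point of $P$ and put $\Omega=\widehat{\mathbb C}\setminus\beta$. Then $F^{-1}(\Omega)\subset\Omega$. The group $\pi_1(M)$ is generated by a simple loop $x$ around $a$ in $\Omega$ and a loop $y$ that crosses $\beta$ once.

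Each component of $F^{-1}(\Omega)$ is a disk containing one preimage of $a$. In each component the lifts of $x$ form one simple closed curve. This curve winds once around $a$ if the component contains $a$, and is null-homotopic in $\Omega\setminus\{a\}$ otherwise.

For each such curve, choose one basis path in $\Omega\setminus\{a\}$ ending on it. Obtain the remaining basis paths by appending successive lifts of $x$. Then $x$ has at most one non-trivial first-level section, and this section equals $x$. Hence $\alpha_x\le1$.

Exactly one lift of $y$ meets $\beta$, and it crosses once. So one first-level section of $y$ has the form $x^iyx^j$, and the others are powers of $x$. Since $\alpha_{gh}\le\alpha_g+\alpha_h$ and $\alpha_{g^{-1}}=\alpha_g$, we get $\alpha_y(n+1)\le\alpha_y(n)+O(1)$. Thus all activities are at most linear. $\square$

### 3.2. An example in every degree

*Proof of Theorem 1.1.* Put
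$$h(z)=\frac{z^d}{dz-d+1},\qquad b=\frac{d-1}{d}.$$
The critical points of $h$ are $0$, $1$ and $\infty$, with local degrees $d$, $2$ and $d-1$. Each is fixed by $h$. The equation $h(z)=1$ has $d-2$ simple roots. Let $w$ be one of them, and define
$$f=f_d=w+(b-w)h .$$
For $d=3$ we have $w=-2$, which gives the stated formula. The critical orbits are
$$0\mapsto w\mapsto b\mapsto\infty\mapsto\infty,\qquad 1\mapsto b .$$
So $f$ is hyperbolic, $P=\{w,b,\infty\}$, and the only periodic Fatou component is the one containing $\infty$. Every ray landing at a periodic point is periodic, so condition (2) of Theorem 1.2 fails. Hence every basis of every iterate has exponential activity.

It remains to show that $f$ is a crochet map. By [DHS22, Theorem B], a post-critically finite rational map with non-empty Fatou set is crochet if any two post-critical points are joined by a path that meets $J$ in a countable set. We construct such paths.

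Let $\gamma$ be a Jordan curve through $\infty$ that separates $w$ from $b$. Each side of $\gamma$ contains one critical value, so every complementary component of $f^{-1}(\gamma)$ is a disk. Hence $f^{-1}(\gamma)$ is a connected graph, whose vertices are the poles $b$ and $\infty$.

Let $D$ be the side of $\gamma$ containing $b$. The component $D'$ of $f^{-1}(D)$ containing $w$ has degree one. So $\gamma'=\partial D'$ is a Jordan curve mapped homeomorphically onto $\gamma$, and it contains exactly one pole. If that pole were the simple pole $b$, then $\gamma'$ would contain no critical point. It would then be a whole component of $f^{-1}(\gamma)$ that misses $\infty$, which is impossible. Thus $\gamma'$ again passes through $\infty$ and separates $w$ from $b$.

Start with a curve $\gamma_0$ of this kind that consists of two initial segments of internal rays at $\infty$ and a smooth arc in $K$. Put $\gamma_{n+1}=\gamma_n'$. Then $\gamma_n$ consists of two tails in the Fatou set and a middle arc of length $O(\lambda^{-n})$.

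Since $f^{-1}(\gamma_n)$ is connected, one of its edges joins $b$ to $\infty$. The tails of this edge lie in the Fatou components of $b$ and $\infty$, and its middle arc has length $O(\lambda^{-n})$. So the closures of these two components meet.

Two internal rays therefore form an arc from $b$ to $\infty$ that meets $J$ once. The lift of this arc starting at $w$ ends at $b$ or at $\infty$, and also meets $J$ once. These two arcs connect $P$. $\square$

### 3.3. A cubic map and its second iterate

Let $g$ be the map in Theorem 1.3. Its critical orbits are
$$\pm1/\sqrt3\mapsto\pm1\mapsto\infty\mapsto0\mapsto\infty ,$$
and its local degree at $\infty$ is $3$. So $g$ is hyperbolic and $P=\{0,\infty,1,-1\}$.

Let $L_+$ and $L_-$ be the closed upper and lower imaginary half-axes, oriented from $0$ to $\infty$, and put $L=L_+\cup L_-$. The map $g$ sends $L_\pm$ homeomorphically onto $L_\mp$, reversing the orientation. Also
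$$g^{-1}(L)=L\cup H,\qquad H=\{x+iy: x^2-3y^2=1\}.$$
The two branches of the hyperbola $H$ pass through $1$ and $-1$.

Reflection in $L$ commutes with $g$, so $L_\pm$ begins and ends with an internal ray. The compact interval between these rays is mapped homeomorphically onto itself by $g^2$. By expansion it is a point. Thus each of $L_+$ and $L_-$ is a pair of periodic rays with a common landing point.

**Lemma 3.1.** *No other pair of distinct periodic rays of $g$ has a common landing point.*

*Proof.* A periodic ray or periodic point whose image lies in $L$ itself lies in $L$. So periodic rays avoid $H$.

Suppose that $A$ is another pair. If it lands on $L$, keep a ray of $A$ that is not in $L$, and replace the other by the ray of $L$ with the same center and landing point as the one kept. After applying $g$ if necessary, we are in one of two cases:

- $A$ is a loop at $0$. Put $\Lambda=A$.
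- $A$ is an arc from $0$ to $\infty$ that meets $L$ only at its ends. It lies between the branches of $H$, so its imaginary part tends to $+\infty$ or to $-\infty$. Put $\Lambda=A\cup L_+$ or $\Lambda=A\cup L_-$ accordingly.

In both cases $\Lambda$ is a Jordan curve. The points $1$ and $-1$ can be joined in its complement, by following $H$ and crossing between its branches sufficiently far down or up. So one side $D$ of $\Lambda$ contains no point of $P$.

Choose an even $n>0$ such that $g^n$ fixes every ray of $\Lambda$. The inverse branch of $g^n$ along $A$ extends to a homeomorphism of $\overline D$ onto a closed disk $\overline{D'}$. In the first case $\partial D'=\Lambda$.

In the second case, $\partial D'$ consists of $A$ and a $g^n$-lift of a half-axis, and this lift joins $0$ to $\infty$. The only $g$-lifts of half-axes that join $0$ to $\infty$ are half-axes. By induction on $n$, again $\partial D'=\Lambda$.

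Since $g^n$ preserves orientation, $D'=D$. So $g^n$ maps $D$ conformally onto itself and fixes the corner at $0$. This is impossible, because $g^n$ multiplies the positive angle of this corner by $3^{n/2}$. $\square$

*Proof of Theorem 1.3.* By Lemma 3.1, a non-zero ray chain at one periodic point is a multiple of $L_+$ or of $L_-$. The span of its images contains the non-zero cycle $L_+-L_-$. By Theorem 2.1, every basis for $g$ has exponential activity.

The map $F=-g$ sends $L_+$ homeomorphically onto itself, and $F^2=g^2$ because $g$ is odd. The set $Y=F^{-1}(L_+)$ is a forward invariant tripod containing $P$. Choose the base point and the basis paths for $F$ in the disk $\widehat{\mathbb C}\setminus Y$. All their lifts also avoid $Y$.

A section of a loop $\gamma$ at level $n$ is therefore trivial unless the corresponding lift of $\gamma$ meets $Y$. Since $F^n$ is at most three-to-one on $Y$, there are at most $3\,\#(\gamma\cap Y)$ such lifts, for $\gamma$ in general position. So $F$ has a basis of bounded activity, and the words of length two form such a basis for $g^2$. $\square$

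## 4. An expanding covering with no countable cuts

In this section we prove Theorem 1.4. We first construct a disconnected system in which few addresses carry a non-trivial loop. We then connect it by adding one long edge.

### 4.1. Correspondences of graphs

A *correspondence* on a finite metric graph $R$ is a finite graph $E$ with a covering $\pi:E\to R$ and a piecewise linear map $\phi:E\to R$. We give $E$ the metric pulled back by $\pi$. The product of correspondences is
$$E_1E_2\cdots E_n=\{(x_1,\dots,x_n): x_i\in E_i,\ \phi(x_i)=\pi(x_{i+1})\},$$
with the maps $\pi(x_1)$ and $\phi(x_n)$. Thus $E_1$ is applied first.

The *multiplicity* of a correspondence is the essential supremum of $\#\phi^{-1}(y)$. Both the multiplicity and the Lipschitz constant of $\phi$ are submultiplicative under products.

For a correspondence $\Gamma_1$ on a graph $\Gamma_0$, let $\Gamma_n$ be its $n$-th power, with maps $\pi^n$ and $\phi^n$. Its *limit space* is
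$$J=\{(\dots,x_{-2},x_{-1}): x_i\in\Gamma_1,\ \phi(x_i)=\pi(x_{i+1})\},$$
and $f:J\to J$ deletes the last coordinate. We use the following results of Pilgrim and Thurston.

**Theorem 4.1** ([PT21, Theorem A, §1.6 and §2]). *Suppose that $\Gamma_0$ and $\Gamma_1$ are connected and $\deg\pi>1$. Suppose also that $\phi$ is surjective on fundamental groups and has Lipschitz constant less than one.*

1. *The space $J$ is a locally connected continuum, and $f$ is an expanding covering.*
2. *Let $p>1$. Suppose that, for some $n$ and some choice of edge lengths on $\Gamma_0$, the map $\phi^n$ is homotopic to a piecewise linear map $\psi$ with*
$$\operatorname*{ess\,sup}_{y\in\Gamma_0}\ \sum_{x\in\psi^{-1}(y)}|\psi'(x)|^{p-1}<1. \tag{4.1}$$
*Then $\operatorname{ARCdim}J\le p$.*

Now let $R$ be a rose, and let $K\le\pi_1(R)$. For a point $x\in E$ over the vertex of $R$, take the elements of $K$ that lift to loops at $x$. Let $E_x(K)$ be the group formed by the $\phi$-images of these lifts. It is a subgroup of $\pi_1(R)$ if $\phi(x)$ is the vertex, and is defined up to conjugacy in general. We call the groups $E_x(K)$ the *successors* of $K$ under $E$.

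If $K$ is conjugate into $K'$, then every successor of $K$ is conjugate into a successor of $K'$. The $\phi$-image of the fundamental group of a component of $E_1\cdots E_n$ is obtained from $\pi_1(R)$ by taking successors under $E_1,\dots,E_n$ in turn. We call the component *essential* if this image is non-trivial.

### 4.2. Counting and dividing

Let $R$ be the rose with petals $a_1,a_2,u$ of length $1$ and petals $b_1,b_2$ of length $4$. Put
$$A_1=\langle a_1,b_1\rangle,\qquad A_2=\langle a_2,b_2\rangle,\qquad A_3=\langle u\rangle,\qquad w_i(p)=a_i^pb_i\quad(i=1,2).$$
A subgroup is *weak* if it is conjugate into one of the $A_i$. In the next two lemmas, $K=K_1*K_2*K_3$ with $K_i\le A_i$.

**The step $S$.** This correspondence has degree six. Its vertices are $o$ and one vertex $o_s$ for each petal $s$. The lifts of $s$ form a cycle of two edges through $o$ and $o_s$, and a loop at each of the other four vertices.

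The map $\phi$ sends $o$ to the vertex of $R$. It sends the $s$-cycle at constant speed onto the loop $s$, except that the $b_1$-cycle goes onto the loop $a_1^2b_1$. It is constant on each of the remaining loops. The Lipschitz constant is $3/4$.

**Lemma 4.2.**

1. *We have $S_o(K)=S_o(K_1)*S_o(K_2)*S_o(K_3)$, with $S_o(K_i)\le A_i$. Every successor of $K$ is weak or conjugate to $S_o(K)$.*
2. *Every successor of a subgroup of $A_i$ is conjugate into $A_i$.*
3. *We have $S_o(A_3)=A_3$, and*
$$S_o\langle w_1(p)\rangle=\langle w_1(p+2)\rangle\ \ (p\text{ odd}),\qquad
S_o\langle w_2(p)\rangle=\begin{cases}\langle w_2(p/2)\rangle&(p\text{ even}),\\ \langle w_2(p)\rangle&(p\text{ odd}).\end{cases}$$
4. *The multiplicity of $S^j$ is at most $1+2j$.*

*Proof.* Represent $K_i$ by a pointed graph $Y_i$ mapping to the petals of $A_i$, and lift $Y_1\vee Y_2\vee Y_3$ to $S$. Suppose $s\in A_i$ and $j\ne i$. The lift of $Y_j$ at $o_s$ is a copy of $Y_j$ attached at one point, and $\phi$ collapses it. After these copies are removed, the lifts of the three graphs meet only at $o$. This proves (1) and (2).

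For (3), the lift of $u^2$ at $o$ maps to $u$. Write $a,b$ for $a_i,b_i$, and let $b'$ be the image of the $b$-cycle.

If $p$ is even, the first power of $a^pb$ that closes up at $o$ is the square. Its lift goes $p/2$ times around the $a$-cycle and then once around the $b$-cycle. The image is $a^{p/2}b'$.

If $p$ is odd, the first such power is the cube. Its lift goes $p$ times around the $a$-cycle and then once around the $b$-cycle. The image is $a^pb'$. Since $b'=a_1^2b_1$ for $i=1$ and $b'=b_2$ for $i=2$, this proves (3).

A generic point of a petal $s\neq a_1$ has one $\phi$-preimage, lying over $s$. A generic point of $a_1$ has one preimage over $a_1$ and two over $b_1$. Induction gives (4). $\square$

**The mark $Q$.** Let
$$\chi:A_2*A_3\longrightarrow\mathbb Z/2*\mathbb Z/3$$
send $a_2$ and $b_2$ to the generator of $\mathbb Z/2$, and $u$ to a generator of $\mathbb Z/3$. Note that
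$$\chi(w_2(p))\ne1\iff p\text{ is even}. \tag{4.2}$$
The kernel of $\mathbb Z/2*\mathbb Z/3\to\mathbb Z/2\times\mathbb Z/3$ is free of rank two. Fix an isomorphism $\theta$ from this kernel onto $\langle w_1(1),u\rangle$. Define $\sigma:A_1\to A_2$ by $\sigma(a_1)=a_2$ and $\sigma(b_1)=a_2^{-1}b_2$, so that $\sigma(w_1(p))=w_2(p-1)$.

The correspondence $Q$ has vertex set $\mathbb Z/2\times\mathbb Z/3$, and we write $o=(0,0)$. The lifts of $a_2$ and $b_2$ add $(1,0)$, and the lifts of $u$ add $(0,1)$. These edges form a connected subgraph. On it, let $\phi$ be a piecewise linear map that sends all vertices to the vertex of $R$ and induces $\theta\circ\chi$ on the fundamental group at $o$.

The petals $a_1$ and $b_1$ lift to loops. The two loops at $o$ are mapped to $\sigma(a_1)$ and $\sigma(b_1)$, and the others are collapsed.

**Lemma 4.3.**

1. *Every successor of $K$ under $Q$ is conjugate into $\langle w_1(1)\rangle*\sigma(K_1)*A_3$.*
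2. *If $\chi(K_2*K_3)$ is finite, every successor is conjugate into $\sigma(K_1)$.*
3. *If $\chi$ is surjective on $K_2*K_3$, then $Q_o(K)=\langle w_1(1)\rangle*\sigma(K_1)*A_3$.*

*Proof.* Lift $Y_1\vee Y_2\vee Y_3$ as before. The copy of $Y_1$ at $o$ contributes $\sigma(K_1)$, and the other copies of $Y_1$ contribute nothing. A component of the lift of $Y_2\vee Y_3$ contributes the $\theta$-image of the intersection of the domain of $\theta$ with a conjugate of $\chi(K_2*K_3)$. This proves (1) and (3). The domain of $\theta$ is torsion-free, which proves (2). $\square$

In particular, under $Q$ the successors of a weak group are conjugate into $A_2$, and the successors of a subgroup of $A_2$ are trivial.

### 4.3. Few addresses are essential

Fix $k\ge1$ so large that $Q'=QS^k$ has Lipschitz constant at most $3/4$. Put $E=S\sqcup Q'$. Then $E^n$ is the disjoint union of the $2^n$ words of length $n$ in $S$ and $Q'$.

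**Proposition 4.4.** *The multiplicity $N_n$ of $\phi$ on the union of the essential components of $E^n$ satisfies $\log N_n=O(\log^2n)$.*

*Proof.* Let $l,m\geq1$ with $2^m\nmid l$. We follow the successors of $\pi_1(R)$ under $QS^lQS^mQ$. By Lemmas 4.2 and 4.3, at each of the following stages they are weak or conjugate into the group shown:
$$\begin{array}{ll}
\text{after }Q:&\langle w_1(1)\rangle*A_2*A_3,\\
\text{after }QS^l:&\langle w_1(2l+1)\rangle*A_2*A_3,\\
\text{after }QS^lQ:&A_1*\langle w_2(2l)\rangle*A_3,\\
\text{after }QS^lQS^m:&A_1*\langle w_2(p)\rangle*A_3 .
\end{array}$$
Here $p$ is odd, because $2^{m+1}\nmid 2l$. By (4.2) and Lemma 4.3(2), all successors after the third $Q$ are conjugate into $A_2$. They remain so under $S$, and become trivial at the next $Q$.

Now consider a word of $E^n$ with $r\geq4$ letters $Q'$ that has an essential component. Write it as
$$S^{n_0}QS^{n_1}Q\cdots QS^{n_r},\qquad 1\le n_i\le n+k\quad(1\le i\le r).$$
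By the first paragraph, $2^{n_{i+1}}$ divides $n_i$ for $1\le i\le r-3$. In particular $n_i\ge2n_{i+1}$ for these $i$. Thus
$$r\le r_n:=3+\lfloor\log_2(n+k)\rfloor .$$

There are at most $(n+1)^{r_n}$ words with at most $r_n$ letters $Q'$. By Lemma 4.2(4), each has multiplicity at most $\mu^{r_n}(1+2n)^{r_n+1}$, where $\mu$ is the multiplicity of $Q'$. $\square$

### 4.4. The covering and its continua

Let $\Gamma_0$ be $R$ with one more petal $t$, of length $8$. Let $v_1,\dots,v_D$ be the points of $E$ over the vertex of $R$. To form $\Gamma_1$, take $E$ and one more copy of $R$, with vertex $v_0$. Add a cycle of edges
$$v_0\to v_1\to\dots\to v_D\to v_0$$
lying over $t$. This is a connected covering of $\Gamma_0$.

Extend $\phi$ from $E$ as follows, at constant speed on each new edge.

- The additional copy of $R$ goes to the midpoint of $t$.
- The edge $v_0\to v_1$ goes to the second half of $t$, followed by a shortest path in $R$ to $\phi(v_1)$.
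- For $1\le i<D$, the edge $v_i\to v_{i+1}$ goes to a shortest path in $R$ from $\phi(v_i)$ to $\phi(v_{i+1})$.
- The edge $v_D\to v_0$ goes to a shortest path in $R$ to the vertex, followed by the first half of $t$.

Each image has length at most $6$, so $\phi$ is $3/4$-Lipschitz. The image of $\pi_1(S)$ is all of $\pi_1(R)$, and the image of the new cycle crosses $t$ exactly once. Hence $\phi$ is surjective on fundamental groups. By Theorem 4.1(1), we obtain an expanding covering $f:J\to J$ of a locally connected continuum.

**Proposition 4.5.** *The space $J$ contains uncountably many pairwise disjoint non-degenerate continua.*

*Proof.* There are uncountably many sequences $(m_i)_{i\geq1}$ of integers with $m_i\ge k$ and $2^{m_i}\mid m_{i+1}$. Each gives a left-infinite word
$$\omega=\cdots QS^{m_3}\,QS^{m_2}\,QS^{m_1}$$
in the letters $S$ and $Q'$. Distinct sequences give distinct words.

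Put $K^{(i)}=\langle w_1(1)\rangle*\langle w_2(2m_{i+1})\rangle*A_3$. By Lemma 4.2, applying $S_o$ to this group $m_i$ times gives
$$\langle w_1(2m_i+1)\rangle*\langle w_2(2m_{i+1}/2^{m_i})\rangle*A_3 .$$
The argument of $w_2$ is even. By (4.2) and Lemma 4.3(3), applying $Q_o$ then gives $K^{(i-1)}$. Every group in this process contains $u$.

The vertices $o$ are sent to the vertex of $R$ by both $\pi$ and $\phi$. So the last $n$ letters of $\omega$ determine a point of $E^n$ with all coordinates $o$. Let $Y_n$ be its component in $E^n$. By the previous paragraph, $u$ belongs to the $\phi$-image of $\pi_1(Y_n)$. Hence $\phi^n(Y_n)$ contains the whole petal $u$.

Forgetting the first coordinate maps $Y_{n+1}$ into $Y_n$. The inverse limit $Y_\omega\subset J$ of these connected graphs is a continuum. By compactness its projection to $\Gamma_0$ contains the petal $u$, so it is non-degenerate.

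A point of $Y_\omega$ determines $\omega$, since each of its coordinates lies in exactly one of $S$ and $Q'$. So the continua $Y_\omega$ are pairwise disjoint. $\square$

### 4.5. Bounding the conformal dimension

**Proposition 4.6.** $\operatorname{ARCdim}J=1$.

*Proof.* Since $J$ is a non-degenerate continuum, its conformal dimension is at least one. Fix $p>1$. By Proposition 4.4 we can choose $n$ with
$$N_n\,(3/4)^{n(p-1)}<1/2 .$$

Call an edge of $\Gamma_n$ a *$t$-edge* if $\pi^n$ maps it to $t$. The other edges form $E^n$, together with components in which some coordinate lies in the additional copy of $R$. The map $\phi^n$ is constant on each component of the latter kind. A generic point of the petal $t$ has exactly one $\phi$-preimage, and it lies over $t$. So it has exactly one $\phi^n$-preimage, and that preimage lies on a $t$-edge.

Define $\psi$ as follows. On each inessential component of $E^n$, homotope $\phi^n$ inside $R$ to a constant. Keep $\phi^n$ on the other components over $R$. On each $t$-edge, run through the old image on the middle nine tenths of the edge. Use the two end segments to follow piecewise linear representatives of the tracks of the endpoints. These tracks are constant or lie in $R$. The resulting map $\psi$ is homotopic to $\phi^n$.

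Now keep $\psi$ fixed, and multiply the length of $t$ by a factor $\Lambda$. This multiplies the lengths of all $t$-edges by $\Lambda$. We estimate the sum in (4.1).

Over a generic point of $t$, the sum has one term. The derivative there does not depend on $\Lambda$ and is at most $\frac{10}{9}(3/4)^n\le 5/6$.

Over a generic point of $R$, the essential components of $E^n$ contribute less than $1/2$. The $t$-edges contribute at most $c\,\Lambda^{1-p}$, where $c$ does not depend on $\Lambda$. There are no other contributions.

So (4.1) holds for large $\Lambda$, and $\operatorname{ARCdim}J\le p$ by Theorem 4.1(2). Since $p>1$ was arbitrary, the proposition follows. $\square$

*Proof of Theorem 1.4.* Statements (1) and (2) are Propositions 4.6 and 4.5.

Suppose that $\mathrm{IMG}(f^n)$ has polynomial activity in a basis $X$. The space $J$ is the limit space of this group. So it is the quotient of $X^{-\omega}$ in which two sequences are identified when they are the input and output of a left-infinite path in the nucleus [Nek05, Theorems 3.6.3 and 5.5.3].

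If the two sequences are distinct, the path passes only through non-trivial states sufficiently far to the left. As in Lemma 2.2, it is then eventually periodic. There are countably many such paths.

Hence, outside a countable subset of $J$, the quotient map is a homeomorphism from a subset of the Cantor set $X^{-\omega}$. Every non-degenerate subcontinuum of $J$ must meet this countable set. This contradicts (2). $\square$
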